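\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{Even attractors of the parametrically driven nonlinear Schr\"odinger equation with arbitrarily large soliton content}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The soliton content of a solution is the set of discrete eigenvalues of its Zakharov--Shabat (ZS) problem. Numerical work has sorted the oscillating attractors of the parametrically driven nonlinear Schr\"odinger equation into four types, none of which has more than one permanent eigenvalue. We prove that the equation, restricted to even functions, has infinitely many further types. For every $N\ge3$, and at arbitrarily weak damping and driving, it has exponentially stable periodic solutions with $N$ permanent purely imaginary eigenvalues. They bifurcate from $N$-soliton breathers, and arbitrarily many of them can coexist. The limiting eigenvalues obey a sum rule, and no two-soliton breather survives.
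\end{abstract}

\section{Introduction}

Zakharov and Shabat \cite{ZS} associated the solitons of the nonlinear Schr\"odinger (NLS) equation with the discrete eigenvalues $\zeta$ of the problem
\begin{equation}
v_{1x}=-i\zeta v_1+\phi v_2,\qquad v_{2x}=-\phi^*v_1+i\zeta v_2. \label{ZS}
\end{equation}
These eigenvalues are defined for any localised $\phi$, so they can also be used to describe nonintegrable dynamics. We apply them to the parametrically driven NLS (PDNLS) equation
\begin{equation}
i\phi_t+\phi_{xx}+2|\phi|^2\phi-\phi=h\phi^*-i\gamma\phi,\qquad x\in\mathbb R, \label{PDNLS}
\end{equation}
with driving strength $h$ and damping coefficient $\gamma$, where $0<\gamma<h$.

Equation \eqref{PDNLS} has a stationary soliton $\psi^+$, which is stable for small $h$ and, at small damping, loses stability in a Hopf bifurcation \cite{BBK}. Bondila and co-workers \cite{BBB} charted the attractors beyond this bifurcation by simulation. Reduced models of the oscillations were derived in \cite{ABP,SB}. Barashenkov and co-workers continued periodic solitons \cite{BZH} and two-hump complexes \cite{BZ} numerically. In \cite{BZH} the long radiation tails prevented an accurate continuation for $\gamma\le0.05$. The rigorous results known to us concern stationary solitons; see Chang and Promislow \cite{CP} and the recent papers \cite{CN,HS}.

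Olivier and Alexeeva \cite{OA} computed the soliton content of the oscillating attractors that grow out of $\psi^+$, all of which are even in $x$. They found four types. Types I--III have one permanent purely imaginary eigenvalue, accompanied in Types II and III by temporary ones. In Type IV every eigenvalue is temporary.

In this paper we determine how many permanent eigenvalues a weak driver can sustain in a breather. The answer is every number except two.

\begin{theorem}\label{main}
For every $N\ge3$ there are infinitely many vectors $A=(A_1,\dots,A_N)$, with $A_1>\dots>A_N>0$, that have the following property. There is $\delta_0>0$ such that, if $\delta\in(0,\delta_0)$, $\gamma=\delta h$ and $h$ is sufficiently small, then \eqref{PDNLS} has an even, nonstationary, time-periodic solution $\Phi\in C(\mathbb R;H^2)$ for which:
\begin{enumerate}
\item[(a)] At every time the ZS problem has $N$ simple purely imaginary eigenvalues $iA_j/2+O(h)$. The rest of its spectrum in the upper half-plane lies within $O(h)$ of the real axis.
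\item[(b)] Every even solution that starts sufficiently close to $\Phi$ in $L^2$ converges exponentially in $L^2$ to a time translate of $\Phi$.
\end{enumerate}
\end{theorem}

The vectors $A$ are given in Section 3.2. Any finite collection of these solutions exists for common values of $\gamma$ and $h$. Hence the number of coexisting even attractors is unbounded near $\gamma=h=0$, where the chart of \cite{BBB} shows no oscillating attractor. Stability is proved within the invariant class of even functions, and we make no claim about odd perturbations.

For the converse, let $\mathbb T_A$ be the torus of even $N$-soliton profiles with distinct eigenvalues $iA_j/2$.

\begin{theorem}\label{nogo}
Let $h_n\to0$ and $\gamma_n/h_n\to\delta\in(0,1]$. Suppose that the corresponding equations have even solutions $\phi_n$ with $\sup_{t\ge0}\operatorname{dist}_{L^2}(\phi_n(t),\mathbb T_A)\to0$. Then $N\ne2$ and
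\begin{equation}
\sum_jA_j^3=\sum_jA_j. \label{sum}
\end{equation}
\end{theorem}

The case $N=1$ is realised by $\psi^+$.

Our approach is an infinite-dimensional form of the subharmonic Melnikov method \cite{GH}. It is familiar from finite dimensions that weak damping can turn many resonances into attractors \cite{FGHY}. Stationary pulses of a related driven equation have also been obtained by bifurcation from NLS solitons \cite{BdR}. Two further difficulties arise here. The harmonics of a breather lie in the continuous spectrum, and the Melnikov function must be controlled on a torus of arbitrary dimension.

Section 2 collects the properties of breathers that we need. In Section 3 we prove Theorem \ref{nogo} and find breathers whose phases can be locked by the driver. In Section 4 we continue them to periodic solutions of \eqref{PDNLS}, and in Section 5 we prove stability. Section 6 summarises the results. The signs of two explicit integrals are determined in the appendix.

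\section{Basic characteristics of multisoliton breathers}

All functions of $x$ below are even unless stated otherwise. With $\gamma=\delta h$, equation \eqref{PDNLS} reads
\[
\phi_t=F(\phi)+hV(\phi),\qquad F(\phi)=L_0\phi+2i|\phi|^2\phi,\qquad V(\phi)=C\phi-\delta\phi,
\]
where $L_0=i(\partial_x^2-1)$ and $C\phi=-i\phi^*$. The symplectic form is $\sigma(f,g)=\im\int f^*g\,dx$. Since $F$ and $C$ are Hamiltonian, the forms $\sigma(Cf,g)$, $\sigma(F'(\phi)f,g)$ and $\sigma(F''(\phi)(f,g),l)$ are symmetric. In particular the linearised NLS flow preserves $\sigma$.

\subsection{Construction}

We recall the Darboux construction \cite{FT,KT}. For $\zeta=iB/2$ with $B>0$, the ratio $\rho=(v_2/v_1)^*$ associated with a potential $u$ satisfies $\rho_x=-B\rho-u-u^*\rho^2$. Given such a $\rho$ for $B=A_j$, put
\[
n_3=\frac{1-|\rho|^2}{1+|\rho|^2},\qquad n_+=\frac{2\rho}{1+|\rho|^2},\qquad \mathbf n=\begin{pmatrix}n_3&n_+\\ n_+^*&-n_3\end{pmatrix}.
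\]
The matrix $B-A_j\mathbf n$ maps solutions of \eqref{ZS} for $u$ to solutions for $u+A_jn_+$. For $B\neq A_j$ it acts on ratios by
\begin{equation}
z\mapsto\frac{(B+A_jn_3)z-A_jn_+}{B-A_jn_3-A_jn_+^*z}. \label{mob}
\end{equation}

Start from $u=0$ and the ratios $e^{-A_jx+i\theta_j}$, and perform $N$ such steps. The result $Q(x;A,\theta)$ does not depend on their order. It is even, smooth and exponentially localised, and $\theta\mapsto Q$ parametrises $\mathbb T_A$. Adding $\beta$ to all $\theta_j$ multiplies $Q$ by $e^{i\beta}$. The flow $\phi_t=F(\phi)$ becomes
\[
\dot\theta_j=\omega_j=A_j^2-1.
\]
The product $D(x,B)$ of the $N$ matrices is a monic polynomial in $B$. It tends exponentially to $\prod_j(B\mp A_j\sigma_3)$ as $x\to\pm\infty$, and $D(-x,-B)=(-1)^N\sigma_3D(x,B)\sigma_3$.

Two consecutive steps, applied to ratios $\rho_1,\rho_2$ of the same potential $u$, give
\begin{equation}
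u+2(A_1+A_2)\frac{\rho_1(1+|\rho_2|^2)+A_2(\Delta-\rho_1\rho_2\Delta^*)}{(1+|\rho_1|^2)(1+|\rho_2|^2)+4A_1A_2|\Delta|^2},\qquad \Delta=\frac{\rho_1-\rho_2}{A_1-A_2}. \label{two}
\end{equation}
At $x=0$ we have $n_3=0$, and \eqref{mob} is a diffeomorphism of the unit circle. Therefore
\begin{equation}
Q(0;A,\theta)=\sum_jA_je^{i\chi_j}, \label{origin}
\end{equation}
where $\theta\mapsto\chi$ is a triangular diffeomorphism of the torus.

\subsection{Action and angle variables}

The numbers $-e^{-i\theta_j}$ are the norming constants of $Q$. Their phases are canonically conjugate to the eigenvalues \cite[Part I, Ch.~III]{FT}. In our normalisation this says that $A_j$, regarded as a smooth function of an even potential near $Q$, has differential
\begin{equation}
dA_j[f]=\sigma(f,\partial_{\theta_j}Q). \label{dA}
\end{equation}
The sum over $j$ is the differential of the mass formula $\int|Q|^2dx=2\sum A_j$. It follows that
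\begin{equation}
\sigma(\partial_{\theta_l}Q,\partial_{\theta_j}Q)=0,\qquad \sigma(\partial_{A_l}Q,\partial_{\theta_j}Q)=\delta_{jl},\qquad \sigma(\partial_{A_l}Q,\partial_{A_j}Q)=0. \label{can}
\end{equation}
To see the last identity, note that $\partial_{A_j}Q+2A_jt\,\partial_{\theta_j}Q$ solves the linearised equation, so the pairing is constant along the flow. For rationally independent $\omega_j$ it is therefore independent of $\theta$, and it vanishes at $\theta=0$, where $Q$ is real. Continuity covers the remaining $A$.

By \eqref{can} the one-form $\sum_j\sigma(Q,\partial_{\theta_j}Q)\,d\theta_j$ is closed, and the mean of its $j$th coefficient has $A_l$-derivative $2\delta_{jl}$. This mean is homogeneous of degree one in $A$. Hence
\[
\sigma(Q,\partial_{\theta_j}Q)=2A_j+\partial_{\theta_j}g,
\]
where $g(A,\theta)$ is periodic in $\theta$ and invariant under a common shift of the phases. By \eqref{dA} the perturbation changes $A_j$ at the rate $h\cM_j$, where
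\begin{equation}
\cM_j=\sigma(V(Q),\partial_{\theta_j}Q)=\partial_{\theta_j}(G-\delta g)-2\delta A_j,\qquad G=\tfrac12\re\int Q^2dx. \label{mel}
\end{equation}

\subsection{Separation of radiation}

The next lemma is a form of Kaup's completeness theorem for squared eigenfunctions \cite{Kaup}. We call an operator \emph{almost local} if it is a finite sum of products of complex conjugation, multiplication by smooth bounded functions, and convolution with exponentially decaying kernels.

\begin{lemma}\label{split}
There is a real-linear operator $\cS(A,\theta)$ such that every $w\in L^2$ has a unique decomposition
\[
w=\xi\cdot\partial_\theta Q+\eta\cdot\partial_AQ+\cS u,\qquad \xi_j=\sigma(\partial_{A_j}Q,w),\quad \eta_j=\sigma(w,\partial_{\theta_j}Q).
\]
The maps $\cS$ and $w\mapsto u$ are almost local and smooth in $(A,\theta)$. The linearised NLS equation becomes $\dot\xi=\Lambda\eta$, $\dot\eta=0$, $u_t=L_0u$, where $\Lambda=\operatorname{diag}(2A_j)$.
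\end{lemma}

\begin{proof}
Let $\Pi=\prod_j(\partial_x^2-A_j^2)^{-1}$ and
\[
\cS u=(D_{11}^2)(x,\partial_x)\Pi u-\big[(D_{21}^2)(x,\partial_x)\Pi u\big]^*,
\]
with coefficients to the left of derivatives. The symmetry of $D$ shows that $\cS$ preserves evenness. If $v$ solves the Lax pair, then $(v_1^2,-v_2^2)$ solves the linearised system for $(w,w^*)$ \cite{Kaup}. Fourier superposition therefore shows that $\cS$ maps solutions of $u_t=L_0u$ to solutions of the linearised equation.

On $x>0$ the operator $\cS$ equals $m(\partial_x)$, with $m(B)=\prod_j(B-A_j)/(B+A_j)$, plus smoothing terms with exponentially decaying coefficients. As $t\to\infty$ a free Schwartz wave tends to zero locally, and only its positive wavenumbers remain in $x>0$. Since $|m|=1$ on the imaginary axis and $\sigma$ is conserved, we obtain $\sigma(\cS u,\cS u')=\sigma(u,u')$. The same limit shows that the range of $\cS$ is $\sigma$-orthogonal to $\partial_{\theta_j}Q$, and then to $\partial_{A_j}Q$.

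Identify even functions with $L^2(0,\infty)$. Then $\cS$ is a compact perturbation of the Wiener--Hopf operator with symbol $m$, whose winding number is $\pm N$. As $\cS$ is injective, its range has real codimension $2N$. The decomposition now follows from \eqref{can}, and $w\mapsto u$ is the $\sigma$-adjoint of $\cS$.
\end{proof}

\section{The soliton content of weakly driven breathers}

\subsection{The sum rule and the two-soliton obstruction}

\begin{proof}[Proof of Theorem \ref{nogo}]
The NLS flow conserves $A_j$, so $\frac{d}{dt}A_j(\phi_n)=h_n\,dA_j(\phi_n)[V(\phi_n)]$. This holds for smooth solutions and extends to $L^2$ solutions by continuous dependence \cite{Ts}. Since $A_j(\phi_n)$ is bounded, the right-hand side has time average zero.

Project $\phi_n(t)$ to the nearest point of $\mathbb T_A$. Take a weak limit of the time averages of its distribution, and then a weak limit as $n\to\infty$. This gives a probability measure $\nu$ with $\int\cM_j\,d\nu=0$. By continuous dependence on the data and on $(h,\gamma)$, the measure $\nu$ is invariant under $\theta\mapsto\theta+\omega t$. Thus $\omega\cdot\nabla_\theta(G-\delta g)$ has mean zero, and \eqref{mel} gives $\omega\cdot A=0$. This is \eqref{sum}.

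Let $N=2$. The Fourier coefficient of $\nu$ with index $l\in\mathbb Z^2\setminus\{0\}$ vanishes unless $l\cdot\omega=0$. As $\omega\ne0$ and $A\cdot\omega=0$, such an $l$ is parallel to $A$. Its entries are then nonzero, unequal and of the same sign, so $|l_1+l_2|\ge3$. But $G$ contains only harmonics with $l_1+l_2=\pm2$, and $g$ only those with $l_1+l_2=0$. Hence $\int\cM_j\,d\nu=-2\delta A_j\neq0$, a contradiction.
\end{proof}

\subsection{Resonant breathers}

For $N\ge3$ we look for periodic breathers, so that $\omega=\Omega k$ with $k\in\mathbb Z^N$. The sum rule then reads $k\cdot A=0$, where $A_j=\sqrt{1+k_j\Omega}$.

For $\frac14\le\nu\le\frac34$ and $j\ge3$ put $\alpha_j=\sqrt{\nu+4(N-j)}$ and $S(\nu)=\sum_{j\ge3}\alpha_j$. For a large integer $K$ let $\ell=\lfloor\sqrt K\,S(\frac12)/4\rfloor$ and
\begin{equation}
k_1=4\ell+5,\quad k_2=4\ell+1,\quad k_j=4(N-j)-4K-1\ \ (j\ge3),\quad \Omega=\frac1{4K+1+\nu}. \label{k}
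\end{equation}
Then $k\cdot A/(2\sqrt K)\to S(\frac12)-S(\nu)$ uniformly as $K\to\infty$. Since $S$ is strictly increasing, $k\cdot A=0$ has a root $\nu=\nu_K\to\frac12$, which we fix. Note that
\begin{equation}
1/\Omega\notin\mathbb Z. \label{thr}
\end{equation}
Write $a=\sqrt\Omega$ and $d=4\Omega$. Then
\[
A_1>A_2>1,\qquad A_1^2-A_2^2=d,\qquad A_1\to1,\qquad A_j=a\alpha_j\ \ (j\ge3).
\]
Thus the breather consists of two nearly equal solitons, which collide at intervals $2\pi/d$, and a low, broad background of $N-2$ solitons.

\subsection{Phase locking}

Let a bar denote the average of a function of $\theta+k\tau$ over $0\le\tau\le2\pi$, and put $W=\bar G$. This function is constant in the direction $k$. We study it on the transversal section $\theta_1=\theta_2=\beta$, with remaining coordinates $\vartheta=(\theta_3,\dots,\theta_N)$.

\begin{lemma}\label{lock}
For all large $K$, the function $W(\beta,\vartheta)$ has a nondegenerate local maximum.
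\end{lemma}

\begin{proof}
\emph{Symmetry.} Expand $\int Q^2dx$ in harmonics, with index $m$, with respect to a common shift of $\vartheta$. By \eqref{k}, increasing $\tau$ by $\pi/2$ adds $\pi/2$ to $\theta_1,\theta_2$ and $-\pi/2$ to the other phases, modulo $2\pi$. This multiplies the $m$th harmonic by $(-1)^{1-m}$. Hence even $m$ do not contribute to $W$, and each odd harmonic has period $2\pi/d$ in $t=\tau/\Omega$.

\emph{A smooth representation.} Let $\omega_*=(\omega_1+\omega_2)/2$ and factor out the phase $\beta+\omega_*t$. For $x\ge0$ the first two ratios, and their difference quotient, are
\[
z_1=e^{-A_1x+idt/2},\qquad z_2=e^{-A_2x-idt/2},\qquad Y=\frac{z_1-z_2}{A_1-A_2}.
\]
Perform the steps $j\ge3$ first, with phases $\vartheta'$. They produce the potential $aU$, where $U=Q(X;\alpha,\vartheta')$ and $X=ax$. By \eqref{mob} they replace $z_j$ by $\rho_j=R(z_j,A_j)$, where
\begin{equation}
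R(z,B)=z+\frac aB\,(U^*z^2-U+\kappa z)+O(a^2). \label{R}
\end{equation}
The real function $\kappa(X,\vartheta')$ is unchanged by a common shift of $\vartheta'$. For $|z|\le1$, $B$ near $1$ and $a$ small, $R$ is holomorphic in $z$ and smooth in all variables, uniformly in $X$. Taking divided differences gives $\Delta=R_1Y+R_2$, with smooth $R_1=1+O(a)$ and $R_2=O(a)$.

Formula \eqref{two} therefore expresses the profile as a function $\mathcal Q$ of $Y$, $z_1$, $z_2$, $X$, $\vartheta'$ and the parameters, which we treat as independent variables. Its numerator is affine in $Y,Y^*$, and its denominator is comparable to $1+|Y|^2$. Define
\[
\Psi=\frac{\mathcal Q^2(\vartheta')-\mathcal Q^2(\vartheta'+\pi)}{2a},
\]
where $\pi$ is added to every component. At $a=0$ the function $\mathcal Q$ does not depend on $\vartheta'$, so $\Psi$ is smooth up to $a=0$. A derivative of $\Psi$ of order $i$ in $Y,Y^*$, and of any order in the other variables, is $O((1+|Y|)^{-i})$. Moreover $\mathcal Q$ changes sign under $(Y,z_1,z_2,\vartheta')\mapsto(-Y,-z_1,-z_2,\vartheta'+\pi)$. Hence $\Psi=0$ when $Y=z_1=z_2=0$.

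Let $\Psi_m(x,t)$ be the $m$th harmonic of $\Psi$, evaluated at the slowly varying phases $\vartheta_j'=\vartheta_j-\beta+d(N-j)t$. Then
\begin{equation}
\frac{W}{da}=\frac1{2\pi}\re\Big[e^{2i\beta}\sum_{m\ \mathrm{odd}}\int_{-\pi/d}^{\pi/d}e^{i\lambda_mt}\int_0^\infty\Psi_m\,dx\,dt\Big], \label{Wsum}
\end{equation}
where $\lambda_m=2\omega_*-m(\omega_*-\omega_N)$. As $K\to\infty$ we have $\lambda_m\to-m$, and $|\lambda_m|\ge|m|/2$ for large $K$.

\emph{Uniform bounds.} Let $|t|\le\pi/d$ and $\langle t\rangle=2+|t|$. The arguments of $z_1$ and $z_2$ differ by $dt$, so
\[
|t|e^{-A_2x}\lesssim|Y|\lesssim(|t|+x)e^{-A_2x}.
\]
Since $d\lesssim\langle t\rangle^{-1}$, we have $\langle t\rangle^i|\partial_t^iY|\lesssim\langle t\rangle e^{-A_2x}\lesssim1+|Y|$ for $i=1,2$. Each time derivative of $z_1$, $z_2$ or $\vartheta'$ brings a factor $d$. The chain rule gives
\[
|\partial_t^2\Psi_m|\lesssim\langle t\rangle^{-2}\min\{1,\langle t\rangle e^{-x/2}\},
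\]
uniformly in $K$ and $m$. The same bound holds for all derivatives in $(\beta,\vartheta)$, and it is integrable over $x>0$, $t\in\mathbb R$.

Integrate by parts twice in \eqref{Wsum}. The boundary terms cancel by periodicity, and the factor $\lambda_m^{-2}$ makes the sum converge. Dominated convergence now allows us to pass to the limit, in $C^2$ with respect to $(\beta,\vartheta)$.

\emph{The limit.} For fixed $(x,t)$ put $y=2it$. Then $X\to0$, $z_{1,2}\to\rho=e^{-x}$ and $Y\to\Delta=(y-x)e^{-x}$. At $a=0$ formula \eqref{two} gives the double-pole solution of \cite{ZS},
\[
\phi_0=\frac{2(c-xs+yc)}{\cT},\qquad \cT=c^2+x^2-y^2,\qquad c=\cosh x,\quad s=\sinh x.
\]
By \eqref{R} the terms of order $a$ that are odd in $U$ are $U^*\rho^2-U$ for $\rho$, and $2U^*\rho\Delta-U^*\rho^2+U$ for $\Delta$. Substitution in \eqref{two} gives $Up^2-U^*q^2$ for the corresponding term of $\mathcal Q$, where
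\[
p=-1+\frac{2(c^2+y)}{\cT},\qquad q=\frac{2(xc-ys)}{\cT}.
\]
Thus $\Psi\to2\phi_0(Up^2-U^*q^2)$, and only $m=\pm1$ survive. Undo the integration by parts for each fixed $x$, and define
\begin{equation}
I_+=\frac1\pi\int_0^\infty\!\!\int_{\mathbb R}e^{-it}\phi_0p^2\,dt\,dx,\qquad I_-=\frac1\pi\int_0^\infty\!\!\int_{\mathbb R}e^{it}\phi_0q^2\,dt\,dx. \label{I}
\end{equation}
Using the coordinates \eqref{origin} for the background, we obtain
\[
\frac W{da}\longrightarrow\sum_{j\ge3}\alpha_j\big[I_+\cos(\beta+\chi_j)-I_-\cos(3\beta-\chi_j)\big]\qquad\text{in }C^2.
\]
The appendix shows that $I_+<0$ and $I_-<0$. The limit therefore has a maximum at $\beta=\pi/4$, $\chi_j=3\pi/4$. Its Hessian there is
\[
-\sum_{j\ge3}\alpha_j\big[|I_+|(d\beta+d\chi_j)^2+|I_-|(3d\beta-d\chi_j)^2\big],
\]
which is negative definite. Such a maximum persists under $C^2$-small perturbations.
\end{proof}

From now on fix a large $K$ and call its frequency $\Omega_0$. Let $\Omega$ vary near $\Omega_0$, with $A_j=\sqrt{1+k_j\Omega}$, and consider the averaged equations
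\begin{equation}
\bar\cM(\Omega,\theta)=\nabla_\theta(W-\delta\bar g)-2\delta A=0 \label{avg}
\end{equation}
for $\Omega$ and a point $\theta$ of the section. The component along $k$ is $-2\delta\,k\cdot A$. It is independent of $\theta$ and has a simple zero at $\Omega_0$. By Lemma \ref{lock} and the implicit function theorem, the components along the section can be solved when $\delta$ is smaller than some $\delta_0$.

Fix $\delta\in(0,\delta_0)$. Then \eqref{avg} has a zero $(\Omega_0,\theta_0)$ with nonsingular Jacobian. Near this zero,
\begin{equation}
H=-\nabla_\theta^2(W-\delta\bar g)\ge0,\qquad\ker H=\mathbb Rk. \label{H}
\end{equation}
All constants below may depend on $N$, $K$ and $\delta$, but not on $h$.

\section{The periodic solutions}

\subsection{The effect of weak damping on radiation}

Write $Q=Q(x;A,\theta+k\tau)$ with $\tau=\Omega t$, and let $\cL=\Omega\partial_\tau-F'(Q)$ act on functions that are $2\pi$-periodic in $\tau$. In the variables of Lemma \ref{split},
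\[
\cL:(\xi,\eta,u)\mapsto(\Omega\xi_\tau-\Lambda\eta,\ \Omega\eta_\tau,\ \Omega u_\tau-L_0u).
\]
Let $P$ be the projection that keeps only the $\tau$-means $P_\xi w$ and $P_\eta w$ of $\xi$ and $\eta$. It commutes with $\cL$. When a complex parameter $\mu$ is present, we complexify by treating $w$ and $w^*$ as independent.

We expect the radiation tail to have height $h$ and length $1/h$, and we choose norms accordingly. For $m=0$ or $3$ let $\|\cdot\|_p$ be the norm of $L^p(\mathbb R_x;H^m_\tau)$, and put
\[
\|w\|_{\mathcal X}=\|w\|_\infty+h^{1/2}\|w\|_2,\qquad \|f\|_{\mathcal Y}=\inf_{f=f_1+f_2}\big(\|f_1\|_1+h^{-1/2}\|f_2\|_2\big).
\]
Almost local operators and $P$ are uniformly bounded on $\mathcal X$ and on $\mathcal Y$. Multiplication by a function of size $1$ in $L^\infty_xH^3_\tau$ has norm $O(1/h)$ from $\mathcal X$ to $\mathcal Y$. If the function is exponentially localised, the norm is $O(1)$.

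\begin{lemma}\label{res}
Let $\|\cB_1\|_{\mathcal X\to\mathcal Y}=O(1)$, $\re\mu\ge\gamma/2$ and $|\im\mu|\le\Omega/2$. For small $h$ the problem
\[
(1-P)\big[(\mu+\cL-hC-h\cB_1)w-f\big]=0,\qquad Pw=0,
\]
has a unique solution $w=\mathcal R_h(\mu)f$. It is holomorphic in $\mu$, and $\|\mathcal R_h\|_{\mathcal Y\to\mathcal X}=O(h^{-1/2})$. There is $\mu_1>0$ such that for $|\mu|\le\mu_1$ this norm is $O(1)$, and the matrix elements of $\mathcal R_h(\mu)-\mathcal R_h(\gamma)$ between exponentially localised functions are $O(|\mu|)$.
\end{lemma}

\begin{proof}
First omit $hC+h\cB_1$, and call the solution operator $\mathcal R$. The nonzero Fourier modes of $\xi$ and $\eta$ are inverted with uniform bounds, since $|\mu+in\Omega|\ge\Omega/2$. For the $n$th mode of $u$ or $u^*$, the inverse is convolution with a unimodular multiple of
\[
\mathcal G(x)=\frac{e^{-\varkappa|x|}}{2\varkappa},\qquad \varkappa^2=1\pm(n\Omega-i\mu),\quad\re\varkappa>0.
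\]
Here $|\varkappa|^2\ge\re\mu$ and $2|\varkappa|\re\varkappa\ge\re\mu$. Hence
\[
\sup|\mathcal G|=\frac1{2|\varkappa|},\qquad \int|\mathcal G|^2dx\le\frac1{2|\varkappa|\re\mu},\qquad \sup|\hat{\mathcal G}|\le\frac1{\re\mu}.
\]
The inequalities of Minkowski and Cauchy--Schwarz give $\|\mathcal R\|_{\mathcal Y\to\mathcal X}\lesssim1+\sup_n|\varkappa|^{-1}\lesssim h^{-1/2}$. For small $|\mu|$, condition \eqref{thr} bounds $|\varkappa|$ from below. Then $\mathcal R=O(1)$ and $|\partial_\mu\mathcal G|\lesssim1+|x|$, which proves the assertions for $\mathcal R$.

The term $hC$ is not small from $\mathcal X$ to $\mathcal Y$. We remove it by a Bogoliubov transformation. Let $\cJ w=\frac12(1-\partial_x^2)^{-1}w^*$, so that $[L_0,\cJ]=C$. With the localised potential $\mathcal U=F'(Q)-L_0$,
\[
(\mu+\cL-hC)(1-h\cJ)=(1-h\cJ)(\mu+\cL)+h[\mathcal U,\cJ]+h^2C\cJ.
\]
The last two terms are $O(h)$ from $\mathcal X$ to $\mathcal Y$, as are $h\cB_1$ and $hCP$. Make the invertible substitution $w=(1-P)(1-h\cJ)\mathcal R\tilde f$, with $P\tilde f=0$. The problem becomes
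\[
\big(1+O(h)+O(h\|\mathcal R\|)\big)\tilde f=(1-P)f\quad\text{in }\mathcal Y,
\]
and a Neumann series solves it. For $|\mu|\le\mu_1$ this gives $\mathcal R_h=\mathcal R+O(h)$. Since $h\lesssim|\mu|$, the lemma follows.
\end{proof}

\subsection{Existence}

Take $m=3$ and $\cB_1=0$. We seek $\Phi=Q+v$ with $v=\eta\cdot\partial_AQ+v^\perp$, where $\eta\in\mathbb R^N$ and $Pv^\perp=0$. Equation \eqref{PDNLS} becomes
\begin{equation}
(\gamma+\cL-hC)v=f(v),\qquad f(v)=hV(Q)+F(Q+v)-F(Q)-F'(Q)v. \label{veq}
\end{equation}
The quadratic terms of $f$ are localised. On a ball of radius $O(h)$ in $\mathcal X$, the derivative of the cubic term has coefficients of size $O(h^2)$. Thus $f:\mathcal X\to\mathcal Y$ has Lipschitz constant $O(h)$ on this ball, and $f(0)=O(h)$.

The $1-P$ and $P_\xi$ components of \eqref{veq} are
\[
v^\perp=\mathcal R_h(\gamma)\big[f(v)+hC(\eta\cdot\partial_AQ)\big],\qquad \Lambda\eta=-P_\xi\big[f(v)+hCv\big].
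\]
By Lemma \ref{res} they define a contraction, whose fixed point satisfies $\|v\|_{\mathcal X}=O(h)$. For fixed $h$ the contraction depends continuously on $(\Omega,\theta)$, and so does $v$.

The remaining component is $\gamma\eta=P_\eta[f(v)+hCv]$. Since $P_\eta V(Q)=\bar\cM$, division by $h$ gives
\[
\bar\cM(\Omega,\theta)=O(h),
\]
with a continuous right-hand side. The zero $(\Omega_0,\theta_0)$ of $\bar\cM$ is nondegenerate, so Brouwer's theorem provides a solution within $O(h)$ of it. We obtain a nonstationary solution $\Phi$ of period $T=2\pi/\Omega$, with $\sup|\Phi-Q|=O(h)$. It lies in $H^3_\tau L^2_x$, and the equation then shows that $\Phi\in C(\mathbb R;H^2)$.

\subsection{Soliton content}

The matrix $D(x,B)$ relates the ZS problem for $Q$ to the one with zero potential. Each of its factors is normal, with eigenvalues $B\pm A_j$. Outside small fixed discs about $\pm iA_j/2$, the ZS resolvent for $Q$ therefore has norm $O(1/|\im\zeta|)$. The eigenvalues $iA_j/2$ are algebraically simple.

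Replacing $Q$ by $\Phi$ changes the ZS operator by $O(h)$ in norm. Hence the spectrum outside the discs satisfies $|\im\zeta|=O(h)$, and each disc contains one simple eigenvalue, which moves by $O(h)$. For an even potential the spectrum is symmetric under $\zeta\mapsto-\zeta^*$, so this eigenvalue is purely imaginary. This proves Theorem \ref{main}(a).

\section{Stability of the periodic solutions}

Put $\cB_1=(F'(\Phi)-F'(Q))/h$ and $\cB=C+\cB_1$. The part of $\cB_1$ linear in $v$ is localised, and its quadratic part is $O(h)$, so Lemma \ref{res} applies with $m=0$. The operator $\cB$ is multiplication by a uniformly bounded real $2\times2$ matrix, and $\sigma(\cB f,g)$ is symmetric. As observed in \cite{BZH}, the linearised flow is $e^{-\gamma t}$ times a symplectic flow.

\subsection{Reduction to a matrix problem}

For $h<1$ the operator $L_0+hC$ generates a bounded group on $L^2$. The potential $F'(\Phi)-L_0$ vanishes at infinity. By Duhamel's formula, local smoothing and the Aubin--Lions lemma, it changes the propagator by a compact operator. Thus the spectrum of the monodromy operator outside the circle of radius $e^{-\gamma T}$ consists of isolated eigenvalues of finite multiplicity.

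A multiplier of modulus at least $e^{-\gamma T/2}$ can be written as $e^{(\mu-\gamma)T}$, with $\re\mu\ge\gamma/2$ and $|\im\mu|\le\Omega/2$. It gives a periodic solution $w\neq0$ of
\[
(\mu+\cL-h\cB)w=0.
\]
Convolution with $\mathcal G$ shows that $w\in\mathcal X$. The time derivative $w=\Phi_\tau$ is a solution for $\mu=\gamma$. We show that there is no other multiplier in this range, and that this one is simple.

By Lemma \ref{res}, $(1-P)w=h\mathcal R_h(\mu)\cB Pw$. The problem therefore reduces to $M(\mu)Pw=0$, where
\[
M(\mu)=P(\mu+\cL-h\cB)P-h^2P\cB\mathcal R_h(\mu)\cB P
\]
is a holomorphic $2N\times2N$ matrix. A second eigenvector, or a generalised eigenvector, for the multiplier $1$ would make $\mu=\gamma$ a multiple zero of $\det M$.

We need one block of $P\cB P$. Write $Q_i=\partial_{\theta_i}Q$, and let $\bar\sigma$ be the $\tau$-average of $\sigma$. Differentiating $\Omega Q_\tau=F(Q)$ twice gives $\cL Q_{ij}=F''(Q)(Q_i,Q_j)$. The operator $\cL$ is skew with respect to $\bar\sigma$. Hence, by \eqref{veq},
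\[
\bar\sigma(F''(Q)(v,Q_i),Q_j)=\bar\sigma(\cL Q_{ij},v)=\bar\sigma(\cL v,Q_{ij})=h\bar\sigma(V(Q),Q_{ij})+O(h^2).
\]
Also $\sigma(CQ_i,Q_j)=\sigma(V(Q_i),Q_j)$ by \eqref{can}. Together these identities give
\[
\bar\sigma(\cB Q_i,Q_j)=\partial_{\theta_i}\bar\cM_j+O(h)=-H_{ij}+O(h).
\]
With the bounded real matrix $E_{ij}=\bar\sigma(\cB Q_i,\partial_{A_j}Q)$, we obtain in the coordinates $(\xi,\eta)$
\begin{equation}
M(\mu)=\begin{pmatrix}\mu+hE^{T}&-\Lambda+O(h)\\ hH+O(h^2)&\mu-hE\end{pmatrix}-h^2P\cB\mathcal R_h(\mu)\cB P. \label{M}
\end{equation}
The two $O$-terms do not depend on $\mu$.

\subsection{Location of the multipliers}

For any fixed $\mu_0>0$, the matrix \eqref{M} is invertible when $|\mu|\ge\mu_0$ and $h$ is small. Indeed, it differs by $O(h)$ from $\mu$ plus a nilpotent matrix.

For $|\mu|\le\mu_1$ we eliminate $\eta$ from the first row. Using the last assertion of Lemma \ref{res} and $h\lesssim|\mu|$, we find
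\begin{equation}
\big[\mu^2\Lambda^{-1}+hH+h\mu\Gamma+h^2Z+O(h|\mu|^2)\big]\xi=0. \label{pencil}
\end{equation}
Here $\Gamma=\Lambda^{-1}E^T-E\Lambda^{-1}$ is real and skew-symmetric, and $Z$ is bounded and independent of $\mu$.

Take $|\xi|=1$, multiply \eqref{pencil} by $\xi^\dagger/\mu$, and take the real part. The term containing $\Gamma$ drops out, and
\[
\re\mu\,\Big(\xi^\dagger\Lambda^{-1}\xi+\frac h{|\mu|^2}\,\xi^\dagger H\xi\Big)\lesssim\frac{h^2}{|\mu|}+h|\mu|.
\]
By \eqref{H} the left-hand side is at least a constant times $h$. So $1\lesssim h/|\mu|+|\mu|$. If $\mu_0$ is chosen small, every root therefore satisfies $|\mu|\le C_0h$ for some constant $C_0>2\delta$.

Put $\mu=hz$. After division by $h$, the matrix in \eqref{pencil} is
\[
H+h(z^2\Lambda^{-1}+z\Gamma+Z)+O(h^2).
\]
By \eqref{H} its block on $k^\perp$ is invertible, and its off-diagonal blocks are $O(h)$. Since $k^T\Gamma k=0$, its Schur complement is a nonzero multiple of the holomorphic function
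\[
z^2\,k^T\Lambda^{-1}k+k^TZk+O(h).
\]
This function vanishes at $z=\delta$, because $\Phi_\tau$ is an exact solution. It therefore equals
\[
(z^2-\delta^2)\,k^T\Lambda^{-1}k+O(h).
\]
By Rouch\'e's theorem it has exactly one zero, counted with multiplicity, in the region $\re z\ge\delta/2$, $|z|\le C_0$. Thus $1$ is a simple multiplier, and the rest of the spectrum lies in the disc of radius $e^{-\gamma T/2}$.

Finally, the time-$T$ map of \eqref{PDNLS} is smooth on $L^2$, by the Strichartz contraction argument of \cite{Ts}. The orbit of $\Phi$ is a $C^2$ circle of fixed points of this map, and we have shown that the derivative contracts all transversal even directions. The principle of linearised stability for a curve of fixed points \cite[Ch.~8--9]{He} gives exponential convergence to a point of the circle. This proves Theorem \ref{main}(b). Since $A_N\to0$ as $K\to\infty$, we obtain infinitely many vectors $A$, and the proof of Theorem \ref{main} is complete.

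\section{Conclusions}

We have shown that the four known types of soliton content do not exhaust the even attractors of the PDNLS equation. At weak damping and driving there are periodic attractors with any number $N\ge3$ of permanent purely imaginary eigenvalues. In these solutions two solitons collide periodically, and the collisions couple the driver to a broad background and lock all of its phases. Two solitons alone cannot be sustained as a breather with distinct limiting eigenvalues, because the sum rule is incompatible with every resonance that the driver can excite.

We have not estimated the admissible values of $\delta$ and $h$, or the basins of attraction. Odd perturbations are not covered, and they may well displace the background from the colliding pair. The attractors of \cite{OA} at moderate damping also lie outside the range of our method.

\section*{Appendix: The signs of the collision integrals}

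We prove that both integrals \eqref{I} are negative. The following notation is local to the appendix:
\[
r^2=c^2+x^2,\qquad f=c-xs,\qquad n=cs+x,\qquad w=xc-s.
\]
Thus $\cT=r^2-y^2$. For a rational function $R(y)$ let $\langle R\rangle=\pi^{-1}\int e^{-it}R(2it)\,dt$. By residues the functions $E_m=\langle\cT^{-m}\rangle$ are
\[
E_1=\frac{e^{-r/2}}{2r},\qquad E_2=\frac{(2+r)e^{-r/2}}{8r^3},\qquad E_3=\frac{(12+6r+r^2)e^{-r/2}}{64r^5}.
\]
They are positive and satisfy
\begin{equation}
\frac{dE_m}{dx}=-2mnE_{m+1},\qquad E_1=32r^2E_3-24E_2. \label{rules}
\end{equation}
Moreover $\langle y/\cT\rangle=4r^2E_2-2E_1$, $\langle y/\cT^2\rangle=E_1/4$ and $\langle y/\cT^3\rangle=E_2/8$.

Replace $y$ by $-y$ in $I_-$. In both integrals, substitute $y^2=r^2-\cT$ in the numerators. This gives
\[
I_\pm=8\int_0^\infty(a_1E_1+a_2E_2+a_3E_3)\,dx,
\]
with coefficients listed below. We subtract the derivative of $G_1E_1+G_2E_2$, which vanishes at both endpoints for the functions $G_1,G_2$ that we use. By \eqref{rules},
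\[
I_\pm=8\int_0^\infty(b_2E_2+b_3E_3)\,dx,
\]
where
\[
b_2=a_2-G_2'+2nG_1-24(a_1-G_1'),\qquad b_3=a_3+4nG_2+32r^2(a_1-G_1').
\]

\subsubsection*{The integral $I_+$}

Here
\[
a_1=-\frac{cs^2}4,\qquad a_2=\frac{c^5+cr^2}8-\Big(1+\frac{3c^2}4\Big)f-2c^3,\qquad a_3=f(c^4+r^2)+2c^3r^2.
\]
Take $G_1=(2s-s^3-w)/16$ and $G_2=-f(cs-x)/4$. Then $b_3=0$ and
\[
-4b_2=xc(cs-x)+2f=\sum_{j\ \mathrm{even}}\Big[\frac{j(3^{j-1}+1)}4-j^2-j+2\Big]\frac{x^j}{j!}.
\]
The coefficients with $j\ge4$ are positive, so $-4b_2\ge2-x^2+\frac5{12}x^4>0$. Hence $I_+<0$.

\subsubsection*{The integral $I_-$}

Here
\[
a_1=\frac{cs^2}4,\qquad a_2=\frac{2fxcs-x^2c^3-r^2cs^2}8-fs^2+2xc^2s,
\]
\[
a_3=f(x^2c^2+r^2s^2)-2xc^2sr^2.
\]
Take $G_1=(s^3+w)/16$ and $G_2=w(1+3s^2/4)$. Then
\[
b_2=cs\Big(\frac54w-\frac12x^2s\Big),
\]
\[
4b_3=(7x^2-1)\cosh3x-(4x^3+3x)\sinh3x+(13x^2+1)c-(8x^3+7x)s.
\]
Comparison of Taylor series gives $w\le x^2s/3$, so $b_2<0$ for $x>0$. For even $j$, the coefficient of $x^j/j!$ in $4b_3$ is
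\[
3^{j-3}\big[j(j-1)(29-4j)-27j-27\big]+\big[j(j-1)(29-8j)-7j+1\big].
\]
It vanishes for $j=0,2,4$, and both brackets are negative for $j\ge6$. Hence $b_3\le0$ and $I_-<0$.

\end{document}
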